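\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\mypar}[1]{\smallskip\noindent{\bf #1}}
\newcommand{\lab}[1]{\mathsf{#1}}
\newcommand{\tend}{\mathsf{end}}
\newcommand{\sel}{\mathbin{\oplus}}
\newcommand{\bra}{\mathbin{\&}}
\newcommand{\dual}[1]{\overline{#1}}
\newcommand{\sub}{\preccurlyeq}
\newcommand{\hist}{\mathsf{hist}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Rf}{\mathsf{Ref}}
\newcommand{\talk}{\lab{talk}}
\newcommand{\wait}{\lab{wait}}
\newcommand{\tick}{\lab{tick}}

\begin{document}
\title{Top-Down Is Not Bottom-Up for Asynchronous Multiparty Compatibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Top-Down Is Not Bottom-Up for Asynchronous Compatibility}
\institute{}
\maketitle

\begin{abstract}
A system of session-typed processes can be certified bottom-up, by
checking that its local types are \emph{multiparty compatible}, or
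top-down, by checking that each is a subtype of the projection of a
global type. For synchronous communication, the two methods were
recently shown to accept the same systems. For asynchronous
communication, they agree when there are two participants.

We prove that they disagree for three, whatever language is used for
global types. There is a recursion-free compatible system that refines
the projection of no ordinary global type. With recursion, no
effective class of compatible systems yields all the others by precise
asynchronous subtyping. Completeness returns if projections are left
unmerged, and finite-state global types then suffice for systems that
can run with bounded queues. We also prove that, although asynchronous
subtyping is undecidable, the equivalence it induces is decidable for
all recursive multiparty types, in polynomial time for a fixed number
of participants.
\end{abstract}

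\section{Introduction}\label{sec:intro}
Multiparty session types~\cite{HYC16} offer two ways of showing that a
group of processes communicates correctly. The \emph{bottom-up} way
takes one local type for each participant and asks that together they
be \emph{multiparty compatible}: nobody waits forever and no message
stays unread~\cite{DY13,SY19,GPPSY21}. The \emph{top-down} way starts
from a \emph{global type}, projects it onto the participants, and
checks each participant separately against its projection. In linear
logic, global types appear as proofs of
\emph{coherence}~\cite{CLMSW16}.

How much is lost by working top-down has been a guiding question since
the work of Deni\'elou and Yoshida~\cite{DY13}. Carbone, Marin and
Sch\"urmann~\cite{CMS23} observed that coherence misses some
asynchronously compatible systems, and proved that for types without
recursion the gap is closed by a logic of \emph{forwarders}. They
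proposed to add recursion, and to look among forwarders for more
general notions of global type.

That comparison leaves out subtyping, which changes the picture. For
synchronous communication, Pischke and Yoshida~\cite{PY26} have proved
that every live system consists of subtypes of the projections of one
global type. The two methods are therefore equally powerful. The
asynchronous setting has a precise subtyping of its own, which permits
reordering of messages~\cite{GPPSY21}, and the top-down method remains
sound with it~\cite{PMY25}. There are good reasons to expect
completeness as well. It holds for two participants. Subtyping absorbs
the example that separates coherence from compatibility
in~\cite{CMS23}. Even the undecidability of compatibility is no
objection, since subtyping is undecidable too~\cite{BCZ17,LY17} and
could carry the whole difficulty.

In this paper we show that completeness fails. Our main result is that
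\emph{i) some recursion-free compatible system of three participants
refines the projection of no global type, and ii) for recursive types,
every sound and effective top-down theory misses a compatible system
of three participants, even with precise asynchronous subtyping as its
local check.} Part ii) assumes nothing about the syntax of global
types, and lets them project to infinite-state local types. It
therefore applies to any finite generalisation of coherence that
forwarders may suggest.

We then locate the obstruction in the requirement that a projection be
merged into one local type. If each participant is checked against its
unmerged view of the global type, ordinary synchronous global trees
characterise asynchronous compatibility exactly.

Our counterexample is \emph{rigid}: subtyping can only replace its
types by equivalent ones. This leads to our second main result:
\emph{it is decidable whether two recursive types are compatible with
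exactly the same contexts.} No restriction is placed on queues,
branching or the number of participants. To our knowledge, earlier
decidability results for asynchronous subtyping all restrict the types
or the queues.

\mypar{Outline and key contributions.} This paper gives
\begin{itemize}
\item a characterisation of asynchronous type equivalence by traces
  (\S~\ref{sec:subtyping});
\item the two incompleteness results for top-down theories
  (\S~\ref{sec:topdown});
\item a sound and complete top-down method without merging
  (\S~\ref{sec:arbiters});
\item a decision procedure for type equivalence
  (\S~\ref{sec:equivalence}).
\end{itemize}
In addition, \S~\ref{sec:preview} explains the ideas on examples and
\S~\ref{sec:prelim} defines types and compatibility. Related work is
in \S~\ref{sec:related} and open questions are in
\S~\ref{sec:conclusions}.

\section{Preview}\label{sec:preview}
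Write $ab$ for the FIFO channel from participant $a$ to participant
$b$. In the \emph{criss-cross} of~\cite{CMS23}, both participants
write before they read:
\[
a:\ ab!\lab{name}.\,ba?\lab{cost}.\,\tend
\qquad\qquad
b:\ ba!\lab{cost}.\,ab?\lab{name}.\,\tend
\]
These types are compatible, but no global type projects onto them.
Subtyping repairs this. Writing earlier than promised harms nobody, so
the type of $b$ is a subtype of
$ab?\lab{name}.\,ba!\lab{cost}.\,\tend$. That type, together with the
type of $a$, is the projection of
$a\to b:\lab{name}.\ b\to a:\lab{cost}.\ \tend$.

Now add a referee $r$, who tells each of $a$ and $b$ whether to talk
first or to wait, and never tells both to wait:
\begin{equation}\label{eq:referee}
\begin{array}{rl}
a:& ra\bra\{\talk.\,ab!\lab{name}.\,ba?\lab{cost}.\,\tend,\ \
            \wait.\,ba?\lab{cost}.\,ab!\lab{name}.\,\tend\}\\
b:& rb\bra\{\talk.\,ba!\lab{cost}.\,ab?\lab{name}.\,\tend,\ \
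            \wait.\,ab?\lab{name}.\,ba!\lab{cost}.\,\tend\}\\
r:& ra\sel\{\talk.\,rb\sel\{\talk.\,\tend,\ \wait.\,\tend\},\ \
            \wait.\,rb!\talk.\,\tend\}
\end{array}
\end{equation}
All three outcomes are error-free. When $a$ is told to talk, it does
not know what $b$ was told. Since $b$ may be waiting, no supertype for
$a$ can postpone the output. The same holds for $b$. So when both are
told to talk we are back at the criss-cross, with no room left for
subtyping.

A forwarder can describe this system, because it separates sending
from receiving. Recursion defeats every such enrichment. Two
participants can run any computation by passing a queue back and
forth, and from time to time send a $\tick$ to a third. That system is
compatible exactly when the ticks never stop. We will see that, once a
global type is given, it suffices to check local conditions whose
failure shows up in finite time. A finite certificate together with
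such conditions cannot express ``infinitely often''.

Finally, consider two types for a participant $r$ that collects two
streams:
\[
\mu X.\,pr?\lab{v}.\,qr?\lab{v}.\,X
\qquad\qquad
\mu X.\,pr?\lab{v}.\,pr?\lab{v}.\,qr?\lab{v}.\,X
\]
They are interchangeable in every context, yet their reading positions
drift apart without bound. A bounded simulation cannot relate them. We
will decide equivalence by treating channels as the tapes of a
multitape automaton.

\section{Types and Multiparty Compatibility}\label{sec:prelim}
We use the local types of Ghilezan et al.~\cite{GPPSY21}, with
payloads omitted.

\mypar{Types.} A \emph{session tree} is a finite or infinite tree
generated by
\[
T\ ::=\ \tend\ \mid\ c\sel\{\ell_i.T_i\}_{i\in I}\ \mid\
        c\bra\{\ell_i.T_i\}_{i\in I}
\]
where $c$ is a channel, $I$ is finite and nonempty, and the labels
$\ell_i$ are distinct. An \emph{output node} ($\sel$) chooses a label
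and writes it to $c$. An \emph{input node} ($\bra$) reads a label from
$c$. For a single branch we write $c!\ell.T$ and $c?\ell.T$. A tree
uses finitely many channels and labels, and uses no channel in both
directions. A \emph{type} is a regular tree, given as a finite graph
or a $\mu$-term. The \emph{dual} $\dual T$ exchanges inputs and
outputs, keeping the channels.

\mypar{Runs and histories.} A path in a tree is a sequence of actions
$c!\ell$ and $c?\ell$. A \emph{run} is a maximal path from the root,
so it is infinite or reaches $\tend$. A \emph{history} assigns a
finite or infinite word of labels to each channel, and histories are
ordered by $h\le h'$ when each word of $h$ is a prefix of the
corresponding word of $h'$. The history $\hist(w)$ of a path lists the
labels that $w$ carries on each channel.

A node fixes the next channel, and a history then fixes the next
label. Hence, from a given node, all paths with history at most $h$
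are prefixes of a longest one. We call it the \emph{reading} of $h$.
In particular, a path is determined by its starting node and its
history.

\mypar{Networks.} A \emph{network} is a finite family of trees, its
\emph{components}, in which each channel has at most one writer and at
most one reader. A \emph{context} $\Gamma$ is a network indexed by
participants, in which $p$ writes only on channels $pq$ and reads only
on channels $qp$. These participants $q$ are the \emph{peers} of $p$.

An \emph{execution} is a finite or infinite interleaving of one path
from the root of each component, such that the $i$-th input on any
channel comes after an $i$-th output on that channel with the same
label. A component is \emph{enabled} after a finite execution if that
execution can be extended by one of its actions. It then stays enabled
until it moves.

\begin{definition}[Multiparty Compatibility]\label{def:compatible}
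An execution is \emph{fair} if every enabled component eventually
moves. It is \emph{complete} if every component performs a run and
every output is read. A network is \emph{compatible} if all its fair
executions are complete.
\end{definition}
On contexts of types, this is the liveness property
of~\cite{GPPSY21}, from which the definition in~\cite{CMS23} is
adapted. It excludes deadlock, unexpected labels, starvation and
orphan messages.

\mypar{Determinacy.} A \emph{strategy} picks a label at every output
node of a tree, and a \emph{profile} gives each component a strategy.
We sometimes impose a \emph{capacity} $k$, under which an output is
enabled only when its channel holds fewer than $k$ unread labels. The
next lemma is a form of Kahn's determinacy principle~\cite{K74}.

\begin{lemma}\label{lem:det}
Fix a profile, and consider the executions that follow it, with or
without a fixed capacity.
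\begin{enumerate}
\item Every finite execution extends to a fair one.
\item If $\rho$ is fair and $\rho'$ is arbitrary, each component's
  path in $\rho'$ is a prefix of its path in $\rho$.
\end{enumerate}
Consequently, a network is compatible iff every profile is followed by
some complete execution.
\end{lemma}
\begin{proof}
For (1), offer the components a move in cyclic order. For (2), use
induction on the finite prefixes of $\rho'$. Suppose the claim holds
for a prefix and the next action $\alpha$ is taken at node $v$ of some
component. That component reaches $v$ in $\rho$. If $\alpha$ is an
input, the matching output is in the prefix, hence in $\rho$. If
$\alpha$ is an output under a capacity, the inputs that made room for
it are in the prefix, hence in $\rho$. In all cases the component is
eventually enabled at $v$ in $\rho$, so it moves. Its label is fixed
by the strategy or by the matching output, so the move is $\alpha$.

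For the last claim, every execution follows some profile and complete
executions are fair. By (2), two fair executions for one profile have
the same paths, and completeness depends only on the paths. \qed
\end{proof}

\section{Forwarders and Subtyping}\label{sec:subtyping}
\begin{definition}[Subtyping]\label{def:sub}
Let $S$ and $T$ be trees for a participant $p$. We write $S\sub T$ if,
for every context $\Gamma$, compatibility of $\Gamma,p:T$ implies
compatibility of $\Gamma,p:S$. We write $S\simeq T$ if $S\sub T$ and
$T\sub S$. For contexts with the same participants,
$\Gamma\sub\Gamma'$ means that $\Gamma(p)\sub\Gamma'(p)$ for all $p$.
\end{definition}
Ghilezan et al.~\cite{GPPSY21} give a syntactic definition of
asynchronous subtyping on types and prove it precise with respect to
liveness, which identifies it with $\sub$. Our proofs use only
Definition~\ref{def:sub}. Any sound subtyping is contained in $\sub$,
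so our incompleteness results hold for all of them.

\mypar{Forwarders.} Let $S$ be a component of a network and $T$ a tree
for the same participant. To \emph{wrap $S$ with $T$}, rename every
channel $c$ of $S$ to a private copy $c'$, and add the
\emph{forwarder} obtained from $T$ by replacing
\[
\text{each input } c?\ell \text{ by } c?\ell.\,c'!\ell,
\qquad\qquad
\text{each output } c!\ell \text{ by } c'?\ell.\,c!\ell .
\]
The forwarder relays messages in the order prescribed by $T$ and makes
no choices. Suppose that some components $S_j$ have been wrapped with
trees $T_j$. An execution of the result has three kinds of images.
\begin{itemize}
\item The \emph{outer image} keeps the actions on unprimed channels.
  It is an execution of the network with each $T_j$ in place of $S_j$.
\item The \emph{inner image} at $j$ keeps the actions on the private
  channels of $S_j$ and drops the primes. It is an execution of
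  $\{S_j,\dual{T_j}\}$.
\item The \emph{direct image} deletes the actions of the forwarders
  and drops the primes. It is an execution of the original network,
  since forwarders preserve the order and labels on each channel.
\end{itemize}
In a fair execution, a forwarder either performs a run or stops
forever at an input. We say that it is then \emph{blocked inside} or
\emph{blocked outside}, according to whether the channel is primed or
not.

\begin{lemma}\label{lem:wrap}
Consider a fair execution of a wrapped network. If no forwarder is
blocked inside, the outer image is fair. If the forwarder of $S_j$ is
not blocked outside, the inner image at $j$ is fair.
\end{lemma}
\begin{proof}
A component of an image that does not come from a forwarder is enabled
there exactly when it is enabled in the execution. A forwarder that
performs a run gives a run in the image. One that is blocked on a
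channel of the image is never enabled there again. \qed
\end{proof}

The following is a reformulation of the preciseness theorem
of~\cite{GPPSY21}, and the test context in its proof plays the role of
their characteristic sessions. We prove it because we need it for
arbitrary trees.

\begin{proposition}\label{prop:test}
$S\sub T$ iff the network $\{S,\dual T\}$ is compatible.
\end{proposition}
\begin{proof}
Suppose that $\{S,\dual T\}$ and $\Gamma,p:T$ are compatible. Fix a
profile for $\Gamma,p:S$, wrap $S$ with $T$, and take a fair
execution. If the forwarder were blocked outside, the outer image
would be fair by Lemma~\ref{lem:wrap}, but incomplete. If it were
blocked inside, the inner image would be fair but incomplete. So it
performs a run, and both images are fair, hence complete. Every
message to or from $S$ is then relayed and read, so the direct image
is complete. By Lemma~\ref{lem:det}, $\Gamma,p:S$ is compatible.

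Conversely, let $S\sub T$. We build a context $E$ with a fresh
\emph{manager} $m$ and with a \emph{proxy} for each peer $q$ of $S$ or
$T$:
\[
\mu X.\ mq\bra\{\ \lab{put}_\ell.\,qp!\ell.X,\quad
  \lab{get}.\,pq\bra\{\ell.\,qm!\ell.X\}_\ell,\quad
  \lab{nop}.X,\quad \lab{stop}.\tend\ \}
\]
Here $\ell$ ranges over a finite nonempty set containing the labels of
$S$ and $T$. The manager follows $T$.
\begin{itemize}
\item At $qp\bra\{\ell_i.T_i\}_i$, it chooses $i$, sends
  $\lab{put}_{\ell_i}$ to $q$ and $\lab{nop}$ to the other proxies,
  and continues with $T_i$.
\item At $pq\sel\{\ell_i.T_i\}_i$, it sends $\lab{get}$ to $q$ and
  $\lab{nop}$ to the other proxies, reads some $\ell_i$ from $q$, and
  continues with $T_i$.
\item At $\tend$, it sends $\lab{stop}$ to all proxies and ends.
\end{itemize}
Under any profile, $E,p:T$ can execute $T$ one node at a time, in
rounds that empty all queues and in which every proxy moves. So it is
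compatible, and therefore $E,p:S$ is compatible.

Fix strategies for $S$ and $\dual T$. The latter is also a strategy
for the manager, so we obtain a complete execution of $E,p:S$. Keep
the actions of $S$. Turn each output of $\lab{put}_\ell$ to $q$ into
$qp!\ell$, turn each input $qm?\ell$ into $pq?\ell$, and delete all
other actions. Since proxies relay in order, the result is a complete
execution of $\{S,\dual T\}$ that follows the two strategies. \qed
\end{proof}
If $T$ is a type then $E$ consists of types. So on types it makes no
difference whether Definition~\ref{def:sub} ranges over contexts of
types or of trees. Since $\sub$ is reflexive, $\{T,\dual T\}$ is
always compatible.

\mypar{Traces.} Cut a run into maximal segments of inputs only or of
outputs only, its \emph{blocks}. Only a last block can be infinite.
The \emph{trace} of the run is the sequence of histories of its
blocks. A trace thus forgets how actions on different channels are
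ordered within a block. We write $\Tr(T)$ for the set of traces of
runs of $T$.

A \emph{block from} a node $s$ is the first block of a run of the
subtree at $s$. A finite block \emph{exits} at its last node, which is
$\tend$ or has the opposite direction.

\begin{lemma}\label{lem:residual}
If $\Tr(s)=\Tr(t)$, then either both nodes are $\tend$, or they have
the same direction and the same block histories, and finite blocks
with equal histories exit at nodes with equal sets of traces.
\end{lemma}
\begin{proof}
The block histories from $s$ are the first entries of its traces. A
finite block is determined by its history $\beta$, so the traces of
its exit node are the tails of the traces of $s$ that start with
$\beta$. \qed
\end{proof}

\begin{theorem}[Trace Characterisation]\label{thm:traces}
$S\simeq T$ iff $\Tr(S)=\Tr(T)$.
\end{theorem}
\begin{proof}
Let $\Tr(S)=\Tr(T)$, and fix strategies for $S$ and $\dual T$. We
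build a complete execution block by block. Between blocks the queues
are empty, and the current nodes of $S$ and $T$ have equal sets of
traces. If they are not both $\tend$, exactly one of $S$ and $\dual T$
is at an output node. Its strategy determines a block. By
Lemma~\ref{lem:residual} the other component has a block of inputs
with the same history. If the blocks are finite, we execute one after
the other, and the lemma restores the invariant. If they are infinite,
we alternate between them, advancing the writer before each input
until the required label has been written. Hence $S\sub T$ by
Proposition~\ref{prop:test}, and $T\sub S$ by symmetry.

Conversely, let $S\simeq T$. Let $w$ be a run of $S$, let
$h=\hist(w)$, and let $u$ be the reading of $h$ in $T$.

(a) Suppose that $u$ does not stop at an input node. Give $S$ a
strategy that agrees with $w$ and $\dual T$ one that agrees with $u$,
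and take a complete execution of $\{S,\dual T\}$. By induction on its
prefixes, the two paths stay within $w$ and $u$. Indeed, an output is
never taken at the last node of $w$ or $u$, so it follows that path by
the choice of strategy. An input reads a label that the other side
wrote, which is the next letter of $h$ on that channel, so it too
stays within the reading of $h$. By completeness the paths are runs
with equal histories. So $u$ is a run with history $h$.

Identify each action by its channel and its position on that channel.
If an input $e$ precedes an output $f$ in $w$, then it does so in $u$.
This is because $\dual T$ writes $e$ before $S$ reads it, and reads
$f$ after $S$ writes it.

(b) Suppose that $u$ does not stop at an output node. The same
argument for $\{T,\dual S\}$ shows that $u$ is a run with history $h$,
and that an input preceding an output in $u$ does so in $w$.

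At least one case applies, so $u$ is a run, and then both apply. Thus
$w$ and $u$ have the same actions, and order each input against each
output in the same way. This order determines the blocks, so $w$ and
$u$ have the same trace. Hence $\Tr(S)\subseteq\Tr(T)$, and equality
follows by symmetry. \qed
\end{proof}

\section{Top-Down Theories Are Incomplete}\label{sec:topdown}
The top-down method accepts $\Gamma$ when $\Gamma\sub\Gamma'$ for some
context $\Gamma'$ projected from a global type. If $\Gamma'$ is
compatible then so is $\Gamma$, by replacing one participant at a
time.

\mypar{Two Participants.} Suppose that $p:S,\ q:U$ is compatible and
that $p$ and $q$ have no other peers. Proposition~\ref{prop:test}
gives $S\sub\dual U$. Moreover, $p:\dual U,\ q:U$ is the projection of
the global type obtained from $U$ by writing its inputs as $p\to q$
and its outputs as $q\to p$. So the method is complete in this case,
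as the binary theory already shows in essence~\cite{CDSY17,LY17}.

\mypar{Rigid Contexts.} Let $S$ be a type for $a$ with only peer $b$,
and $T$ a type for $b$ with only peer $a$. Prefix them with a
criss-cross:
\[
S^+=ab!\lab{name}.\,ba?\lab{cost}.\,S
\qquad\qquad
T^+=ba!\lab{cost}.\,ab?\lab{name}.\,T
\]
Note that $\dual{T^+}$ is a type for $a$ and $\dual{S^+}$ is a type
for $b$. Define $\Rf(S,T)$ to be the context $a:A,\ b:B,\ r:R$, where
$R$ is the referee of~\eqref{eq:referee} and
\[
A=ra\bra\{\talk.\,S^+,\ \wait.\,\dual{T^+}\}
\qquad\qquad
B=rb\bra\{\talk.\,T^+,\ \wait.\,\dual{S^+}\}.
\]
The context~\eqref{eq:referee} is $\Rf(\tend,\tend)$.

\begin{lemma}[Rigidity]\label{lem:rigid}
$\Rf(S,T)$ is compatible iff $\{S,T\}$ is. If $\Rf(S,T)\sub\Gamma'$
and $\Gamma'$ is compatible, then each tree of $\Gamma'$ is equivalent
to the corresponding type of $\Rf(S,T)$.
\end{lemma}
\begin{proof}
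The three outcomes of the referee leave $\{S^+,T^+\}$,
$\{S^+,\dual{S^+}\}$ and $\{\dual{T^+},T^+\}$. The last two are always
compatible. The first reaches $\{S,T\}$ with empty queues after the
criss-cross. This proves the first claim, by Lemma~\ref{lem:det}.

Let $\Gamma'$ be $a:A',\ b:B',\ r:R'$. By Definition~\ref{def:sub},
the contexts $\{A',B,R\}$, $\{A,B',R\}$ and $\{A,B,R'\}$ are
compatible. We show that $A'\sub A$, $B'\sub B$ and $R'\sub R$, using
Proposition~\ref{prop:test}.

Fix strategies for $A'$ and for
$\dual A=ra\sel\{\talk.\,\dual{S^+},\ \wait.\,T^+\}$. Let the referee
send $a$ the label that $\dual A$ chooses, and send $b$ the other
label. The branch that $B$ then enters is the very tree that $\dual A$
enters, so $B$ can use the strategy of $\dual A$. Take a fair
execution of $\{A',B,R\}$ that begins with the two outputs of $R$ and
the first input of $B$. It is complete. Delete the output and the
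input on $rb$, and attribute the remaining actions of $R$ and $B$ to
$\dual A$. This is a complete execution of $\{A',\dual A\}$ following
the given strategies, so $A'\sub A$. Exchanging the roles of $a$ and
$b$ gives $B'\sub B$.

Fix a strategy for $R'$ and take a complete execution of $\{A,B,R'\}$.
Neither $A$ nor $B$ writes to $r$, and each reads exactly one label
from $r$. So the run of $R'$ consists of one output on $ra$ and one on
$rb$. They are not both $\wait$, since $\dual{T^+}$ and $\dual{S^+}$
both begin with an input. Hence $\dual R$ can read both labels and
end, which gives a complete execution of $\{R',\dual R\}$. \qed
\end{proof}

A context \emph{deadlocks synchronously} if, when every output must be
performed together with its matching input, it can reach a state where
nobody can move and somebody has not ended. The projections of a
well-formed (balanced) global type are compatible~\cite{PMY25} and do
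not deadlock synchronously~\cite{GJPSY19,PY26}. This includes
coinductive projection with full merging, the most permissive one used
in those papers.

\begin{theorem}[Incompleteness of Global Types]\label{thm:finite}
The context~\eqref{eq:referee} is compatible, and every compatible
context above it for $\sub$ deadlocks synchronously. In particular, it
refines the projection of no global type.
\end{theorem}
\begin{proof}
It is compatible by Lemma~\ref{lem:rigid}. Let $a:A',\ b:B',\ r:R'$ be
a compatible context above it. By Lemma~\ref{lem:rigid} and
Theorem~\ref{thm:traces}, its trees have the same traces as those
of~\eqref{eq:referee}. The run
$ra?\talk.\,ab!\lab{name}.\,ba?\lab{cost}$ has blocks of length one,
so it is also a run of $A'$. Likewise
$rb?\talk.\,ba!\lab{cost}.\,ab?\lab{name}$ is a run of $B'$, and $R'$
has a run that sends $\talk$ to both, in some order. After these two
synchronisations $r$ has ended, while $a$ and $b$ are both at output
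nodes. \qed
\end{proof}

\mypar{Arbitrary Global Languages.} We now abstract from the syntax of
global types and keep only their projections. A program
\emph{computes} a context if it lists the participants and, given a
participant and a finite path of its tree, returns the kind, channel
and labels of the node reached.

\begin{definition}[Top-Down Theory]
A \emph{top-down theory} is a set of programs, each computing a
compatible context. It is \emph{effective} if it is recursively
enumerable. It \emph{covers} $\Gamma$ if $\Gamma\sub\Gamma'$ for some
$\Gamma'$ computed by one of its members.
\end{definition}
Any sound language of global types with semi-decidable well-formedness
and computable projection to session trees gives an effective theory.
So does any sound proof system for compatibility whose proofs are
finite and checkable.

We use queue machines, encoded as in~\cite{BCZ17}. A machine $M$ has
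finitely many states, some of them \emph{marked}, an initial state
$s_0$, and an initial word $w$ in its queue. In state $s$ it removes
the first letter $\ell$ of the queue and, if $\delta(s,\ell)=(s',v)$,
appends the word $v$ and enters $s'$. It halts when the queue is
empty. Call $M$ \emph{recurrent} if it enters marked states infinitely
often.

Queue machines effectively simulate Turing machines~\cite{K97}. So
non-halting is not recursively enumerable. Recurrence is
$\Pi^0_2$-hard, hence not $\Sigma^0_2$: a machine can run a given
program on $0,1,2,\dots$ in turn and enter a marked state after each
termination, and totality of programs is
$\Pi^0_2$-complete~\cite{R67}.

Let $\Delta_M$ be the following context, where $ab!v$ abbreviates the
sequence of outputs spelling $v$:
\[
a:\ ab!w.\,C_{s_0}
\qquad
b:\ \mu X.\,ab\bra\{\ell.\,ba!\ell.X\}_\ell
\qquad
r:\ \mu X.\,ar?\tick.X
\]
The type $C_s$ is an input node on $ba$ with a branch for every letter
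$\ell$. If $\delta(s,\ell)=(s',v)$, this branch is
$ab!v.\,ar!\tick.\,C_{s'}$ when $s'$ is marked, and $ab!v.\,C_{s'}$
otherwise.

In every execution, $a$ reads back its own outputs in order, so it
simulates $M$. If $r$ reads infinitely many ticks, then $M$ is
recurrent. If $M$ is recurrent, then in a fair execution all three
participants run forever and read every message. So $\Delta_M$ is
compatible iff $M$ is recurrent.

\begin{theorem}[Incompleteness of Effective Theories]\label{thm:main}
No effective top-down theory covers all compatible contexts of three
types. The same holds for theories that are $\Sigma^0_2$ sets.
\end{theorem}
\begin{proof}
For a context $\Gamma'$ on $a,b,r$, let $\varphi(M,\Gamma')$ say that
\begin{enumerate}
\item $\Gamma'(r)$ and $\Delta_M(r)$ are the same tree, and
\item for $p\in\{a,b\}$, the network
  $\{\Delta_M(p),\dual{\Gamma'(p)}\}$ has no finite fair execution.
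\end{enumerate}
A violation of either condition is a finite object that can be
verified from $M$ and a program for $\Gamma'$. So $\varphi$ is
$\Pi^0_1$. We prove two claims.

\smallskip\noindent
\emph{If $\Delta_M\sub\Gamma'$, then $\varphi(M,\Gamma')$.} By
Proposition~\ref{prop:test}, the network
$\{\Delta_M(p),\dual{\Gamma'(p)}\}$ is compatible for each $p$. No
type of $\Delta_M$ contains $\tend$, so complete executions are
infinite, which gives (2). For (1), suppose that $\Gamma'(r)$ differs
from $\Delta_M(r)$, and take the first node where it does. The dual
tree reaches that node by writing ticks. There it ends, or waits for a
message that $r$ never sends, or can write a message that $r$ never
reads. Each case contradicts compatibility.

\smallskip\noindent
\emph{If $\Gamma'$ is compatible and $\varphi(M,\Gamma')$, then $M$ is
recurrent.} In $\Delta_M$, wrap $a$ with $\Gamma'(a)$ and $b$ with
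$\Gamma'(b)$, and take a fair execution. Suppose that the forwarder of
$p\in\{a,b\}$ is blocked inside. Then $\Delta_M(p)$ receives finitely
many messages. Every cycle of this type contains an input, so it
performs finitely many actions. The inner image at $p$ is therefore
finite, and it is fair by Lemma~\ref{lem:wrap}. This contradicts (2).

So no forwarder is blocked inside, and the outer image is fair. By (1)
it is an execution of $\Gamma'$, so it is complete, and $r$ reads
infinitely many ticks. It reads them in the direct image too, which is
an execution of $\Delta_M$. Hence $M$ is recurrent.

\smallskip
Suppose now that a $\Sigma^0_2$ theory covers every compatible
$\Delta_M$. By the two claims, $M$ is recurrent iff some member of the
theory computes a context $\Gamma'$ on $a,b,r$ with
$\varphi(M,\Gamma')$. This makes recurrence $\Sigma^0_2$, a
contradiction. \qed
\end{proof}

\section{Composing Participants without Merging}\label{sec:arbiters}
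A projection has to merge the branches that a participant cannot tell
apart into one local type. In this section we drop that step.

\mypar{Conformance.} A \emph{global tree} is a finite or infinite tree
$G::=\tend\mid p\to q:\{\ell_i.G_i\}_{i\in I}$ over finitely many
participants and labels. Its \emph{view} $G@p$ is a session tree that
plays the environment of $p$. Nodes $p\to q$ become inputs on $pq$,
and nodes $q\to p$ become outputs on $qp$. All other nodes become
outputs on a \emph{silent} channel, whose messages need not be read
for an execution to be complete. Lemma~\ref{lem:det} is unaffected by
this exemption.

A context $\Gamma$ \emph{conforms} to a global tree $G$ over its
participants if each network $\{\Gamma(p),G@p\}$ is compatible. This
is one check for each participant. When $G@p$ has no silent nodes,
Proposition~\ref{prop:test} shows that the check is subtyping against
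the projection. No well-formedness condition is imposed on $G$.

Call $\Gamma$ \emph{bounded} if, for some capacity $k$, every profile
is followed by a complete execution respecting $k$. The construction
of $G$ below adapts the round-robin synthesis of~\cite{PY26}, and the
soundness proof uses the arbiters of~\cite{CLMSW16}.

\begin{theorem}[Completeness without Merging]\label{thm:arbiters}
A context $\Gamma$ of types is compatible iff it conforms to a global
tree. That tree can be chosen computable, regular if $\Gamma$ is
bounded, and finite if $\Gamma$ has no recursion. Some compatible
context of three types conforms to no regular global tree.
\end{theorem}
\begin{proof}
Let $\Gamma$ conform to $G$. Make every participant read from primed
copies of its input channels. Add an \emph{arbiter} that follows $G$:
at a node $p\to q$ it reads a label from $pq$ and writes it to
$(pq)'$. Fix a profile and take a fair execution.

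For each $p$, keep the actions of $p$, the arbiter's inputs from $p$,
and its outputs to $p$. Record one silent action for each other node
that the arbiter passes. This image is an execution of
$\{\Gamma(p),G@p\}$. If the arbiter stopped forever at an input from
$p$, the image for $p$ would be fair but incomplete. So the arbiter
performs a run, and all images are fair, hence complete. Deleting the
arbiter and the primes leaves a complete execution of $\Gamma$. Thus
$\Gamma$ is compatible.

Conversely, let $\Gamma$ be compatible. Consider the scheduler that
offers the participants a move in cyclic order, under the capacity
$k$ if $\Gamma$ is bounded. Its executions are fair, and complete by
Lemma~\ref{lem:det}. A \emph{state} consists of the current nodes, the
queues, and whose turn it is. From a state $\sigma$, run the scheduler
until some $p$ has its turn at an enabled output node
$pq\sel\{\ell_i.T_i\}_i$, or until nobody is enabled. One of these
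happens after finitely many turns, since inputs shorten the queues. In
the first case put $G(\sigma)=p\to q:\{\ell_i.G(\sigma_i)\}_i$, where
$\sigma_i$ is the state after writing $\ell_i$. In the second put
$G(\sigma)=\tend$.

Let $G$ be the tree of the initial state. It is computable. It is
regular under a capacity, because there are then finitely many states.
It is finite if the types are.

Fix $p$ and strategies for $\Gamma(p)$ and $G@p$. Let the scheduler
resolve the choices of $p$ by the first strategy and all other choices
by the second. This gives a complete execution of $\Gamma$. Keep the
actions of $p$, and follow each output of $p$ by the matching input of
$G@p$. Replace each output of another participant by the corresponding
action of $G@p$, and delete the remaining inputs. The result is a
complete execution of $\{\Gamma(p),G@p\}$ following the two
strategies. So $\Gamma$ conforms to $G$.

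For the last claim, take a recurrent machine $M$ that needs at least
$j^2$ steps to enter marked states $j$ times. Suppose that $\Delta_M$
conforms to a tree $G$ with $N$ distinct subtrees. There is no node
$r\to q$, since $r$ never writes and $G@r$ could reach a first such
node. So $G@r$ has no input nodes, and each of its runs follows some
strategy. As $r$ must read forever, every run of $G$ has infinitely
many nodes $a\to r$. Hence any $N$ consecutive nodes of a run include
one, for otherwise $G$ would have a cycle without them.

In the execution with the arbiter built above, the arbiter therefore
reads the $j$-th tick before it has written $jN$ messages. So $a$
writes that tick after fewer than $jN$ inputs, that is, after fewer
than $jN$ steps of $M$. This is false for $j\ge N$. \qed
\end{proof}
For types without recursion, a finite arbiter thus suffices to certify
any compatible context, provided that each participant meets it
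through its own queues.

\section{Deciding Equivalence}\label{sec:equivalence}
A \emph{$k$-tape automaton} is a finite automaton in which each
transition reads one letter from one of $k$ tapes. We rely on the
following result.

\begin{proposition}[\cite{HK91,ACM24}]\label{prop:hk}
It is decidable whether two $k$-tape automata have the same number of
accepting paths on every $k$-tuple of finite words. For each fixed
$k$, this can be done in deterministic polynomial time.
\end{proposition}
All our automata are \emph{deterministic}: a state fixes the tape to
be read, and the letter fixes the next state. They have at most one
accepting path on each tuple, so the proposition decides whether they
accept the same tuples.

The proposition concerns finite words, whereas blocks may be infinite.
This matters: on infinite words, equivalence of deterministic two-tape
automata with B\"uchi acceptance is undecidable~\cite{LS19}. We show
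that the infinite blocks of a type can be compared through finitely
many periodic tails.

\mypar{Comparing Blocks.} Let $V$ be the set of nodes in the graphs of
two types with $k$ peers in all. Fix a direction, let $W\subseteq V$
be the nodes of that direction, and number its channels $1,\dots,k$.
Let $\Lambda$ consist of the labels and a fresh letter $\bot$.

For $s\in W$ and $x\in(\Lambda^\omega)^k$, the reading of $x$ from $s$
is either a block, or it \emph{fails} by stopping at a node of $W$
that does not offer the next letter. Let $N(s)$ be the set of those
$x$ on which it does not fail. Equivalently, $N(s)$ consists of the
tuples that extend a block history from $s$.

\begin{lemma}\label{lem:closed}
Nodes $s,t\in W$ have the same block histories iff $N(s)=N(t)$.
\end{lemma}
\begin{proof}
The block histories determine $N$. Conversely, let $N(s)=N(t)$ and let
$h$ be a block history from $s$. Pad the finite words of $h$ with
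$\bot^\omega$. The resulting tuple is in $N(t)$, and no block contains
$\bot$, so $t$ has a block history $h'\le h$. In the same way, $s$ has
a block history $h''\le h'$. The blocks with histories $h''$ and $h$
are both prefixes of the reading of $h$ from $s$, and both are
maximal. So $h''=h$, and hence $h'=h$. \qed
\end{proof}

Consider each $v\in W$ and $J\subseteq\{1,\dots,k\}$ such that $v$
lies on a cycle within $W$ that uses only channels in $J$. Fix a
simple such cycle, starting at $v$. Let $z_{v,J}$ be the history of
its infinite repetition, with $\bot^\omega$ on the channels that it
does not use. Let $Z$ consist of these tuples and
$(\bot^\omega,\dots,\bot^\omega)$. Then $|Z|\le 2^k|V|+1$, and every
word occurring in $Z$ is periodic with period at most $|V|$. For
$z\in Z$ put
\[
L_z(s)=\{\,u\in(\Lambda^*)^k \mid uz\in N(s)\,\},
\]
where $uz$ is concatenation on each channel.

\begin{lemma}\label{lem:periodic}
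$N(s)=N(t)$ iff $L_z(s)=L_z(t)$ for all $z\in Z$.
\end{lemma}
\begin{proof}
One direction is immediate. For the other, let
$x\in N(s)\setminus N(t)$. The reading from $t$ fails after inspecting
at most $m$ letters on each channel, for some $m$. So it fails on
every tuple that agrees with $x$ that far. Let $\beta$ be the reading
of $x$ from $s$, which is a block.

If $\beta$ is finite, let $u$ consist of prefixes of $x$ that have
length at least $m$ and contain $\hist(\beta)$. Then
$u\in L_z(s)\setminus L_z(t)$ for any $z\in Z$.

If $\beta$ is infinite, let $J$ be the set of channels that it uses
infinitely often, and let $v$ be a node that it visits infinitely
often. Choose a finite prefix $\beta'$ ending at $v$ that contains all
actions of $\beta$ on channels outside $J$, and at least $m$ actions
on each channel in $J$. The rest of $\beta$ shows that $z=z_{v,J}$ is
defined. For $i\in J$, let $u_i=\hist(\beta')_i$. For $i\notin J$, let
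$u_i$ be a prefix of $x_i$ that has length at least $m$ and contains
$\hist(\beta')_i$.

The reading of $uz$ from $s$ first follows $\beta'$. It then follows
the chosen cycle forever, because that cycle uses only channels in
$J$, on which exactly $z$ remains. So $u\in L_z(s)$. But $uz$ agrees
with $x$ on the first $m$ letters of every channel, so
$u\notin L_z(t)$. \qed
\end{proof}

\begin{lemma}\label{lem:automaton}
One can construct a deterministic $k$-tape automaton with
$O(|V|(|V|+1)^k)$ states that accepts $(u_1\#,\dots,u_k\#)$ iff
$u\in L_z(s)$, where $\#$ is an end marker.
\end{lemma}
\begin{proof}
The automaton simulates the reading of $uz$ from $s$. It stores the
current node and, for each tape $i$, either that the tape is still
\emph{open} or a position in the period of $z_i$. When it needs a
letter from an open tape, it reads one. On reading $\#$ it closes that
tape and sets its position to the start of the period. When it needs a
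letter from a closed tape, it takes it from $z_i$ without reading. It
rejects if the simulated reading fails.

The moves that read nothing are deterministic, so we can contract
them. From any state they lead to a state that needs an open tape, to
failure, to a node outside $W$, or into a loop. In the last two cases
the reading is a block, whatever remains on the open tapes. The
automaton then consumes those tapes up to $\#$, in a fixed order, and
accepts. This takes at most $2^k$ further states. \qed
\end{proof}

\begin{theorem}[Decidability of Equivalence]\label{thm:decidable}
For types $S$ and $T$, it is decidable whether $S\simeq T$. For each
fixed number of peers, it is decidable in polynomial time.
\end{theorem}
\begin{proof}
For an equivalence relation $E$ on $V$, let $\Phi(E)$ relate $s$ and
$t$ if both are $\tend$, or if they have the same direction and
\begin{enumerate}
\item they have the same block histories, and
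\item for each class $C$ of $E$, they have the same histories of
  finite blocks that exit in $C$.
\end{enumerate}
Then $\Phi(E)$ is an equivalence relation and $\Phi$ is monotone.
Write $s\sim t$ for $\Tr(s)=\Tr(t)$. Lemma~\ref{lem:residual} gives
${\sim}\subseteq\Phi(\sim)$. If $E\subseteq\Phi(E)$ and $E$ relates
$s$ and $t$, then every run from either node can be matched block by
block from the other, so $s\sim t$. Hence $\sim$ is the greatest fixed
point of $\Phi$. Iterating $\Phi$ from the total relation reaches it
within $|V|$ rounds, since each proper step splits a class.

By Lemmas~\ref{lem:closed}--\ref{lem:automaton}, condition (1) reduces
to at most $2^k|V|+1$ equivalence tests on deterministic $k$-tape
automata. Condition (2) is one such test for each class $C$: keep the
edges that leave nodes of $W$, and accept at the nodes of
$C\setminus W$. All tests are decidable by Proposition~\ref{prop:hk}.
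For fixed $k$ they are polynomial in number and size. We can therefore
compute $\sim$, which is $\simeq$ by Theorem~\ref{thm:traces}. \qed
\end{proof}

The proof of Theorem~\ref{thm:main} exploits a participant that may
starve. For theories with finite-state projections, a third
participant that sends two messages and ends is already enough.

\begin{corollary}\label{cor:referee}
Every recursively enumerable set of compatible contexts of types,
given as finite graphs, fails to cover some compatible context
$\Rf(S,T)$.
\end{corollary}
\begin{proof}
For a machine $M$ without marked states, let
$\Gamma_M=\Rf(\Delta_M(a),\Delta_M(b))$. By Lemma~\ref{lem:rigid}, it
is compatible iff $M$ does not halt. Suppose that the set covers every
compatible $\Gamma_M$. By Lemma~\ref{lem:rigid} again, $M$ does not
halt iff some member is equivalent to $\Gamma_M$ at each participant.
By Theorem~\ref{thm:decidable}, non-halting is then recursively
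enumerable, a contradiction. \qed
\end{proof}

\section{Related Work}\label{sec:related}
Our starting point is the work of Carbone, Marin and
Sch\"urmann~\cite{CMS23}, from which we take the criss-cross and the
use of forwarders as mediators. Their types have higher-order
messages, broadcast and exponentials, but no recursion, and they
compare compatibility with coherence~\cite{CLMSW16} without subtyping.
Theorem~\ref{thm:finite} shows that the gap survives subtyping.
Theorem~\ref{thm:main} shows that, with recursion, no finite notion of
forwarder closes it, with or without subtyping.

The closest result is the synchronous completeness theorem of Pischke
and Yoshida~\cite{PY26}. It overturned the common reading of Scalas
and Yoshida's work~\cite{SY19}, that global types are strictly less
expressive. Pischke, Masters and Yoshida~\cite{PMY25} prove the
soundness of global types with precise asynchronous subtyping.
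Theorem~\ref{thm:finite} refutes the converse, and
Theorem~\ref{thm:arbiters} shows what remains of the synchronous
argument.

Several global languages separate sending from receiving, among them
deconfined global types~\cite{DGD23} and protocol state
machines~\cite{SD25}. Theorem~\ref{thm:main} applies to any effective
fragment of these whose projections are compatible contexts in our
sense. Complete projection~\cite{LSWZ23} addresses a different
question, namely whether a given global type has an implementation.
Li, Stutz and Wies~\cite{LSW24} decide refinement relative to a fixed
global type, where the refined system must keep to the traces of that
type.

Asynchronous subtyping goes back to Mostrous, Yoshida and
Honda~\cite{MYH09}. Precise versions are due to Chen et
al.~\cite{CDSY17} for two participants and to Ghilezan et
al.~\cite{GPPSY21} for many. Our strategies correspond to the
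single-input and single-output decompositions of the latter. McDermott
and Yoshida~\cite{MY26} give another formulation and a denotational
model, and observe that swapping two outputs to different peers gives
mutual subtypes. Undecidability was proved in~\cite{BCZ17,LY17}, and
decidable binary fragments are studied in~\cite{LY17,BCZ18}.

The algebra behind Theorem~\ref{thm:decidable} is due to Harju and
Karhum\"aki~\cite{HK91}. Worrell~\cite{W13} gave a randomised
polynomial algorithm for a fixed number of tapes, and Arvind,
Chatterjee and Mukhopadhyay~\cite{ACM24} a deterministic one.
Ultimately periodic witnesses are a classical device for automata on
infinite words. What we add is the reduction from contextual
equivalence to blocks, and the finite set of periods in
Lemma~\ref{lem:periodic}.

\section{Conclusions and Future Work}\label{sec:conclusions}
With asynchronous communication and three participants, projection
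followed by subtyping cannot recover multiparty compatibility, for
ordinary global types or for any effective replacement. Checking
participants against unmerged views does recover it. Subtyping is
undecidable, but equality of the sets of compatible contexts is
decidable. We close with the limits of these results.

\mypar{Richer Local Types.} In our trees, each choice concerns one
channel, as in~\cite{GPPSY21}. Theorem~\ref{thm:main} does not speak
about theories whose projections use mixed choice. Such projections
lie between merged local types and the views of
\S~\ref{sec:arbiters}, and we do not know how far they reach.

\mypar{Higher-Order Messages.} Messages here are labels. It would be
natural to compare delegated channels by equivalence inside the fixed
point of Theorem~\ref{thm:decidable}. This first requires a precise
subtyping for delegation, which is an open problem~\cite{MY26}.

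\mypar{Topologies.} Theorem~\ref{thm:main} needs only the channels
$ab$, $ba$ and $ar$, while two participants admit a complete theory.
We leave open a classification of the communication graphs that admit
one.

\mypar{Complexity.} Our algorithm is polynomial only when the number
of peers is fixed. The exact complexity of equivalence with
arbitrarily many peers remains open.

\end{document}
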